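\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\begin{document}

\title{\textbf{On $k$-universal quadratic lattices with values in a convex cone}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
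Let $C\subseteq\R^n$ be a closed convex cone which has nonempty interior and contains no line. A system of $n$ integral quadratic forms with values in $C$ is called $k$-universal if it represents every such system in $k$ variables. For each $k\ge 2$, we prove that a $k$-universal system exists if and only if $C$ is the totally positive cone of a product of totally real number fields. For $k=1$, we prove that the boundary of $C$ must be made of determinant hypersurfaces of special Jordan algebras over $\Q$, and we obtain a complete classification when the boundary is irreducible. As a consequence, the integral Hasse principle fails for a wide class of definite systems in arbitrarily many variables.
\end{abstract}

\section{Introduction}

The theory of universal quadratic forms goes back to Lagrange's four-square theorem. Mordell \cite{Mor30} and Ko \cite{Ko37} showed that for $k\le 5$ the sum of $k+3$ squares represents every classic positive form in $k$ variables, and $k$-universal forms in general were introduced in \cite{KKR97}. It follows from the work of Hsia, Kitaoka and Kneser \cite{HKK78} that positive definite $k$-universal lattices exist over every totally real number field, for every $k$.

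Much is now known about these lattices and their analogues. Over local fields they were classified by Xu and Zhang \cite{XZ22}, Beli \cite{Bel20}, He, Hu and Xu \cite{HHX22}, and He and Hu \cite{HH22a, HH22b}, with the local-global principle for universality as a main motivation. Hu and Lourdeaux \cite{HL26} treat hermitian lattices. In the definite case, Kala, Kominers, Oller and Yatsyna \cite{KKOY26} have recently proved Kitaoka's conjecture on universal classic ternary forms.

In all these works the base ring is given in advance. As a Diophantine object, however, a quadratic form over a number field of degree $n$ is a system of $n$ quadratic forms over $\Z$, and total positivity says that its values lie in a certain cone in $\R^n$. One can prescribe any other cone and ask whether there is a universal system for it. Without a positivity condition, or over $\Z_p$, sums of hyperbolic planes give universal systems at once. With one, the circle method \cite{Bir62} applies to values well inside the cone, and the difficulty lies with the lattice points close to the boundary.

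\medskip

In this paper we prove a converse to the existence theorem. For $k\ge2$, the totally real fields and their products are the only sources of definite $k$-universal lattices: the multiplication of the field is forced by universality. For $k=1$ there are further examples, governed by Jordan algebras. We assume no symmetry of the cone and no bound on the rank of the lattice.

\medskip

\noindent{\bf Notation and terminology.} We fix a $\Q$-vector space $W$ of dimension $n\ge1$, a full $\Z$-lattice $\Lambda\subseteq W$, and a closed convex cone $C\subseteq W_\R$ with nonempty interior $C^\circ$ and containing no line. The dual cone is $C^*\subseteq W^*_\R$. A subspace of a $\Q$-space is always a $\Q$-subspace. Semialgebraic sets and maps are understood to be defined over the real algebraic numbers, and \emph{Nash} means semialgebraic and analytic (see \cite{BCR98}).

A \emph{$C$-lattice} is a free $\Z$-module $L$ of finite rank with a quadratic map $Q:L\to\Lambda$ such that $Q(L)\subseteq C$. We put $V=L\otimes\Q$ and let $B:V\times V\to W$ be the symmetric bilinear map with $B(v,v)=Q(v)$. For $\vp\in W_\R^*$ we write $\vp Q$ and $\vp B$ for the composites.

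Let $W_k$ be the space of quadratic maps $\Q^k\to W$, with a fixed norm $|\cdot|$. Let $\Lambda_k$ consist of those which send $\Z^k$ to $\Lambda$, and let $C_k$ be the cone of real quadratic maps $\R^k\to C$. We say that $L$ \emph{represents} $q\in W_k$ if $q=Q\circ f$ for some $f\in\Hom(\Z^k,L)$.

\begin{defn}\label{def:univ}
A $C$-lattice $L$ is \emph{$k$-universal} if it represents every element of $\Lambda_k\cap C_k$. It is \emph{weakly $k$-universal} if, for each $\veps>0$, all but finitely many $q\in\Lambda_k\cap C_k^\circ$ have a multiple $aq$ represented by $L$, where $a$ is an integer with $1\le a\le |q|^\veps$. For $k=1$ we omit the prefix.
\end{defn}

We call $C$ a \emph{number field cone} if there is a $\Q$-linear isomorphism from $W$ to a finite product $F$ of totally real number fields which takes $C$ to the cone $F_\R^+$ of totally nonnegative elements. When $F$ is a field and $\Lambda=\mathcal O_F$, a positive definite $\mathcal O_F$-lattice which is $k$-universal in the usual sense is a $k$-universal $C$-lattice.

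\begin{defn}\label{def:jordan}
A \emph{special Jordan algebra} is a subspace $J\subseteq\End(E)$, for a finite-dimensional $\Q$-space $E$, which contains $1$ and is closed under squaring. We call it \emph{semisimple} if the form $\tr(AA')$ is nondegenerate on $J$, and \emph{definite} if its elements are self-adjoint for a positive definite form on $E$. In the definite case, $J^+$ denotes the cone of positive semidefinite elements of $J_\R$. A cone in $W_\R$ is \emph{arithmetic} if a $\Q$-linear isomorphism $W\cong J$ takes it to such a cone $J^+$.
\end{defn}

Arithmetic cones include the number field cones, the cones of totally positive semidefinite quadratic or hermitian forms over totally real or CM fields, and the rational Lorentz cones. Our main results are the following two theorems, proved in Sections~\ref{sec4} and~\ref{sec5}.

\begin{thm}\label{thmA}
The following conditions are equivalent:
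\begin{enumerate}
\item For some $k\ge2$ there exists a weakly $k$-universal $C$-lattice.
\item For every $k\ge1$ there exists a $k$-universal $C$-lattice.
\item $C$ is a number field cone.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:onto}, Corollary~\ref{cor:exist} and Propositions~\ref{prop:poly} and~\ref{prop:field}.
\end{proof}

\begin{thm}\label{thmB}
For $k=1$ the following statements hold.
\begin{enumerate}
\item If $C$ is a finite union of arithmetic cones, then a universal $C$-lattice exists.
\item Suppose that a weakly universal $C$-lattice exists. Then $C$ is semialgebraic, and for every connected Nash hypersurface $H\subseteq\partial C$ there are a semisimple special Jordan algebra $J$ and a surjective $\Q$-linear map $\Theta:W\to J$ such that $\det\Theta(x)=0$ for all $x\in H$.
\item Suppose that $\partial C$ lies in the zero set of a polynomial which is irreducible over $\Q$ or over $\R$. Then a universal $C$-lattice exists if and only if a weakly universal one exists, if and only if $C$ is arithmetic.
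\end{enumerate}
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:onto} and Propositions~\ref{prop:exist}, \ref{prop:jordan} and~\ref{prop:irred}.
\end{proof}

For $k=1$ and reducible boundary we do not obtain a full classification. In particular, we do not know whether the converse of (1) holds in general.

Section~\ref{sec6} contains applications. The orthant $\R_{\ge0}^n$ with $n\ge3$ and a totally irrational lattice has a universal system only if the lattice comes from a number field. The exceptional symmetric cone has none. Finally, the local theory of \cite{HHX22, HH22a} turns Theorem~\ref{thmB} into an obstruction to the integral Hasse principle.

\medskip

The Diophantine input is Schmidt's subspace theorem, in the form given by Faltings and W\"ustholz \cite{FW94} and extended to manifolds by Breuillard and de Saxc\'e \cite{BdS}. The formal properties of semistable filtrations that we use are also known (see \cite{FW94, And09}). The new step is that universality forces an equality between slopes (Proposition~\ref{prop:key}), from which we construct the algebra. The existence statements are routine consequences of reduction theory.

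We mention the closest related work. Generation of $\Lambda\cap C$ by finitely many orbits of a given symmetry group is studied in \cite[Chap.~II]{AMRT}, \cite{DMXZ} and \cite{BDXZ}. In problems over $\R$ of a similar flavour, simplicial cones are singled out in \cite{FNT17} and Jordan algebras in \cite{ES79}. We do not use these results.

\section{Values of $C$-lattices}\label{sec2}

\newpara\label{par:rad} Let $L$ be a $C$-lattice. For $\ell\in C^*$ the form $\ell Q$ is positive semidefinite, and $C^*$ spans $W_\R^*$. Hence a vector $v\in V_\R$ with $Q(v)=0$ lies in the radical of $B$, which is defined over $\Q$. Dividing by the radical, \emph{we always assume that $Q(v)\ne0$ for $0\ne v\in V_\R$}. Then $\ell Q$ is positive definite for every $\ell$ in the interior of $C^*$, and $Q(V_\R)$ is closed.

The map $f\mapsto Q\circ f$ makes $\Hom(\Z^k,L)$ a $C_k$-lattice, on the space $V_k=\Hom(\Q^k,V)$. It is (weakly) universal if and only if $L$ is (weakly) $k$-universal.

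\begin{lemma}\label{lem:onto}
Let $L$ be weakly $k$-universal. Then $L$ is weakly $j$-universal for $1\le j\le k$, and $Q(V_\R)=C$. In particular, $C$ and $C^*$ are semialgebraic.
\end{lemma}
\begin{proof}
Fix $c\in\Lambda\cap C^\circ$. For the first assertion, extend $q\in\Lambda_j\cap C_j^\circ$ by adding $(x_{j+1}^2+\cdots+x_k^2)c$. Taking $j=1$, we see that the closed set $Q(V_\R)\subseteq C$ contains the rays through all but finitely many points of $\Lambda\cap C^\circ$. These rays are dense in $C$.
\end{proof}

\newpara\label{par:TN} Suppose that $Q(V_\R)=C$. For $0\neq\ell\in C^*$ let $V(\ell)\subseteq V_\R$ be the kernel of the form $\ell Q$, and put
\[
\begin{split}
T(\ell)&=\{\vp\in W_\R^*\mid \vp B(V(\ell),V(\ell))=0\},\\
N(\ell)&=\{\vp\in W_\R^*\mid \vp B(V(\ell),V_\R)=0\}.
\end{split}
\]
Thus $\ell\in N(\ell)\subseteq T(\ell)$. For a subspace $V'\subseteq V$ we write $V'(\ell)=V'_\R\cap V(\ell)$.

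\begin{lemma}\label{lem:TN}
With this notation, the following hold:
\begin{enumerate}
\item $T(\ell)$ is the annihilator of the face $C\cap\ker\ell$.
\item $\vp\in N(\ell)$ if and only if $\ell\pm\veps\vp\in C^*$ for some $\veps>0$.
\item If $\ell(u)$ is a smooth curve in $C^*$, with $u$ in an open interval, then $\ell'(u)\in T(\ell(u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The face in (1) equals $Q(V(\ell))$. Both conditions in (2) say that $|\vp Q|$ is bounded by a multiple of $\ell Q$. For (3), if $v\in V(\ell(u_0))$, then the nonnegative function $u\mapsto\ell(u)Q(v)$ vanishes at $u_0$, and so does its derivative.
\end{proof}

\newpara\label{par:jordan} Let $J$ be a definite special Jordan algebra. The space $J_\R$ contains all polynomials in each of its elements $X$, hence the positive and negative parts in $X=X_+-X_-$. It follows that $J^+$ is self-dual for the trace form.

In Section~\ref{sec6} we also use a standard fact on Euclidean Jordan algebras \cite[Chap.~II--IV]{FK94}. The product of the distinct irreducible factors of $\det|_J$ has degree equal to the rank of $J_\R$. This rank is at most $\dim J$, with equality only if $J_\R\cong\R^{\dim J}$.

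\begin{lemma}\label{lem:voronoi}
For each $r$ there are positive integers $c,m$ such that, for every positive semidefinite symmetric $X\in M_r(\Z)$, we have $c^2X=\sum_{i=1}^m v_iv_i^{\mathsf T}$ with $v_i\in\Z^r$.
\end{lemma}
\begin{proof}
By Voronoi's reduction theory \cite{Vor08} and Carath\'eodory's theorem, $X$ is equivalent under $\mathrm{GL}_r(\Z)$ to a nonnegative combination of linearly independent matrices $vv^{\mathsf T}$, with $v$ in a fixed finite subset of $\Z^r$. The coefficients are rational with bounded denominators. Now apply the four-square theorem.
\end{proof}

\begin{prop}\label{prop:exist}
If $C$ is a finite union of arithmetic cones, then there exists a universal $C$-lattice.
\end{prop}
\begin{proof}
By taking orthogonal sums we reduce to $W=J$ and $C=J^+$, where $J\subseteq\End(E)$ is self-adjoint for a positive definite form $b$. Let $\pi$ be the projection from the self-adjoint operators onto $J$ which is orthogonal for the trace form. By self-duality it sends positive semidefinite operators into $J^+$. Write $vv^*$ for the operator $b(v,\cdot)v$, and define $Q$ on $E^m$ by $Q(v_1,\dots,v_m)=\sum\pi(v_iv_i^*)$. By Lemma~\ref{lem:voronoi}, for suitable $m$ there is a lattice $L_0\subseteq E^m$ such that every $x\in\Lambda\cap J^+$ equals $\sum v_iv_i^*$ for some $v\in L_0$. Then $x=\pi(x)=Q(v)$.

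Choose $a\ge1$ with $aQ(L_0)\subseteq\Lambda$. If $v\in L_0$ and $Q(v)\in\Lambda$, then $\Z v+aL_0$ is a $C$-lattice. There are only finitely many lattices of this form, and their orthogonal sum is universal.
\end{proof}

\begin{coro}\label{cor:exist}
A number field cone has a $k$-universal lattice for every $k$.
\end{coro}
\begin{proof}
If $C=F_\R^+$, then $C_k=J^+$, where $J$ consists of the symmetric $k\times k$ matrices over $F$, acting on $F^k$.
\end{proof}

\section{A necessary condition for universality}\label{sec3}

\newpara A \emph{filtered space} is a finite-dimensional $\Q$-space $E$ with a finite increasing filtration $(E^{\le a})_{a\in\Z}$ of $E_\R$ by real subspaces, running from $0$ to $E_\R$. Elements of $E^{\le a}$ are said to have \emph{weight} $\le a$. Subspaces, quotients, duals and tensor products carry induced filtrations. A \emph{morphism} is a $\Q$-linear map which respects the filtrations. The \emph{degree} and the \emph{slope} are
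\[
\deg E=\sum_a a\dim(E^{\le a}/E^{\le a-1}),\qquad \mu(E)=\deg E/\dim E .
\]
The space is \emph{semistable} if no nonzero subspace has smaller slope. There is a unique chain $0=E_0\subset\cdots\subset E_h=E$ whose successive quotients are semistable with slopes $\mu_1<\cdots<\mu_h$, the Harder--Narasimhan filtration. We call the $E_i$ the \emph{HN steps} and put $\mu_{\max}(E)=\mu_h$. This is the largest slope of a quotient of $E$.

Choose a grading of $E_\R$ which splits the filtration, and put $|v|_t=\sum e^{at}|v_a|$ for $t\ge0$. Up to factors bounded independently of $t$, these norms do not depend on the choices, and they are compatible with subspaces, quotients, duals and tensor products. A lattice in a subspace $E'$ has covolume $\asymp e^{t\deg E'}$.

We call $E$ \emph{typical} if, for one (equivalently, any) lattice in $E$, the following hold for each $i$ as $t\to\infty$:
\begin{enumerate}
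\item[(a)] $E_i$ is spanned by lattice vectors with $|v|_t\le e^{(\mu_i+o(1))t}$;
\item[(b)] all lattice vectors outside $E_{i-1}$ satisfy $|v|_t\ge e^{(\mu_i-o(1))t}$.
\end{enumerate}

\begin{thm}[{\cite[Theorem~3]{BdS}}]\label{thm:BdS}
Let a $\Q$-space $E$ carry filtrations depending semialgebraically on a point $y$ of a Nash manifold. Then $E$ is typical for almost every $y$.
\end{thm}

To compare with the formulation in \cite{BdS}, remove a null set and work locally. The norms then have the form $|a_tg(y)v|$, where $a_t$ is a diagonal flow and $g$ is a Nash map to $\mathrm{GL}_d(\R)$. The Zariski closure of the image of $g$ is defined over $\overline\Q$. The cited theorem gives (a) and (b) for the Harder--Narasimhan filtration of the generic degree function. As there are only countably many subspaces, this is the degree function of almost every $y$.

\medskip

We call $E$ \emph{pure} if all successive minima of a lattice in $E$ are $e^{(\mu(E)+o(1))t}$. The zero space is pure of every slope.

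\begin{lemma}\label{lem:pure}
Pure spaces have the following properties:
\begin{enumerate}
\item If $E$ is typical, then each $E_i/E_{i-1}$ is pure.
\item Pure spaces are semistable. Purity is preserved by duals, tensor products and symmetric squares, and by subspaces, quotients and direct sums of the same slope.
\item Let $f:E\to E'$ be a morphism between pure spaces of slope $\mu$. Then its kernel and image are pure of slope $\mu$, and $f$ is strict, that is, $f(E^{\le a})=f(E_\R)\cap E'^{\le a}$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Minkowski's second theorem, purity follows from the required upper bound for the last minimum alone, or from the lower bound for the first minimum alone. With Mahler's transference theorem this gives (1) and (2). In (3), the image has a quotient filtration, of slope $\le\mu$, which is contained in the subspace filtration, of slope $\ge\mu$. Enlarging a filtration strictly lowers its degree, so the two agree and have slope $\mu$.
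\end{proof}

\newpara\label{par:filt} Let $L$ be a weakly universal $C$-lattice and let $0\ne\ell\in C^*$. We filter $V$ by
\[
V^{\le-1}=0,\qquad V^{\le0}=V(\ell),\qquad V^{\le1}=V_\R,
\]
and we filter $W$ as a quotient of $S^2V$ via $B$. The dual filtration of $W^*$ consists of $N(\ell)\subseteq T(\ell)\subseteq W_\R^*$, in weights $\le-2$, $\le-1$ and $\le0$. For subspaces $V'\subseteq V$ and $M\subseteq W^*$ we therefore have
\begin{equation}\label{eq:deg}
\begin{split}
\deg V'&=\dim V'-\dim V'(\ell),\\
-\deg M&=\dim(M_\R\cap T(\ell))+\dim(M_\R\cap N(\ell)).
\end{split}
\end{equation}
In particular $\mu_{\max}(W)>0$. We call $\ell$ \emph{typical} if both $V$ and $W$ are typical. In that case, if $V'$ is an HN step of $V$ such that $B(V',V')$ spans $W$, then
\begin{equation}\label{eq:slope}
\mu_{\max}(W)\le2\mu_{\max}(V').
\end{equation}
Indeed, $W$ is then spanned by lattice vectors $2B(v,v')$ of norm at most $e^{(2\mu_{\max}(V')+o(1))t}$.

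\begin{prop}\label{prop:key}
Let $L$ be weakly universal, let $\ell$ be typical, and put $\mu=\mu_{\max}(W)$. Let $V'$ be the largest HN step of $V$ all of whose Harder--Narasimhan slopes are $\le\mu/2$. Then:
\begin{enumerate}
\item $B(V',V')$ spans $W$, and $\mu_{\max}(V')=\mu/2$.
\item If $\vp\in W_\R^*$ and $\vp B(V'(\ell),V'_\R)=0$, then $\vp\in N(\ell)$.
\item $Q(V'(\ell))=C\cap\ker\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\ell_0$ in the interior of $C^*$ and put $\lambda_t=\ell_0+e^{2t}\ell$. We may take $|v|_t^2=\lambda_tQ(v)$. Let $e_1,\dots,e_r$ be an orthonormal basis of $V_\R$ for this norm. On $W_\R$ we may take for $\|w\|_t$ the least operator norm of a symmetric matrix $(a_{ij})$ with $w=\sum a_{ij}B(e_i,e_j)$. Then $|\lambda_t(w)|\le r\|w\|_t$. The point $x_t=\sum Q(e_i)$ has norm $\le1$, and the open unit ball around it lies in $C^\circ$.

We claim that if $z_t\in C$ and $\lambda_t(z_t)$ is bounded, then there are $u_t\in V'_\R$ with
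\begin{equation}\label{eq:approx}
\|Q(u_t)-z_t\|_t\to0\qquad(t\to\infty).
\end{equation}
Fix a small $\veps>0$ and put $R=e^{(\mu+\veps)t}$. As $W$ is typical, the covering radius $\rho_t$ of $\Lambda$ is $o(R)$. Put $\eta=(\rho_t/R)^{1/2}$. The open ball of radius $\eta R$ around $R(z_t+\eta x_t)$ lies in $C^\circ$. Since $\eta R/\rho_t\to\infty$, the number of its lattice points tends to infinity. For large $t$ it therefore contains some $y\in\Lambda$ with $ay=Q(v)$, where $v\in L$ and $1\le a\le|y|^\veps$. Now $|y|\ll\ell_0(y)\le\lambda_t(y)\ll R$, so
\[
|v|_t^2=a\lambda_t(y)\ll e^{(1+\veps)(\mu+\veps)t}.
\]
The slopes of $V/V'$ exceed $\mu/2$ and $V$ is typical. So if $\veps$ is small enough, then $v\in V'$ for large $t$. The vector $u_t=v/\sqrt{aR}$ satisfies \eqref{eq:approx}. Note that $|u_t|_t^2=\lambda_t(z_t)+o(1)$ is bounded.

For $\vp\in W_\R^*$, the dual norm $\|\vp\|_t$ is within a factor $r$ of the maximum of $|\vp Q(v)|$ on $|v|_t\le1$. Apply the claim to $z_t=Q(v)$ for a maximizing $v$. We get $\|\vp\|_t\ll|\vp Q(u_t)|$ for large $t$. If $\vp Q$ vanishes on $V'$, then $\vp=0$. Together with \eqref{eq:slope} this proves (1). Under the hypothesis of (2) we have $|\vp Q(u_t)|\ll\ell Q(u_t)\ll e^{-2t}$, so $\vp$ has weight $\le-2$. For (3), apply the claim to a constant $z_t=z\in C\cap\ker\ell$. Any limit point $u$ of the $u_t$ lies in $V'(\ell)$ and satisfies $Q(u)=z$.
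\end{proof}

\section{Cones with $k$-universal lattices for $k\ge2$}\label{sec4}

In this section $L$ is a weakly $2$-universal $C$-lattice. We apply Proposition~\ref{prop:key} to the $C_2$-lattice $\Hom(\Z^2,L)$, at two different parts of the boundary of $C_2$.

\newpara\label{par:GL2} Given nonzero $\ell_1,\dots,\ell_m\in C^*$ and $s=(s_1,\dots,s_m)\in(\R^2)^m$, define $\ell_s\in C_2^*$ by
\[
\ell_s(q)=\sum_i\ell_i(q(s_i)).
\]
Outside a proper algebraic subset, the resulting filtrations of $V_2$ and $W_2^*=S^2(\Q^2)\otimes W^*$ depend rationally on $s$. So for almost every $s$, all subspaces have their generic degree. The group $\mathrm{GL}_2(\Q)$ permutes these filtrations through its action on $s$. Hence it preserves the generic degree function, and therefore the HN steps. The representations $\Q^2$ and $S^2(\Q^2)$ are absolutely irreducible. We conclude that \emph{for almost every $s$, the HN steps of $V_2$ have the form $\Hom(\Q^2,V'')$ with $V''\subseteq V$, and those of $W_2^*$ have the form $S^2(\Q^2)\otimes M$ with $M\subseteq W^*$.}

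\begin{prop}\label{prop:poly}
The cone $C$ is polyhedral.
\end{prop}
\begin{proof}
Otherwise the semialgebraic set of extreme rays of $C^*$ is infinite. So there is a Nash arc $\ell(u)$ of extreme vectors with $\ell'(u)\notin\R\ell(u)$. Choose $\ell=\ell(u)$ and $s\in\R^2$ outside a null set, and use \eqref{par:GL2} with $m=1$. By Theorem~\ref{thm:BdS} we may assume that $\ell$ and $\ell_s$ are typical. We may also assume that, for every subspace $M\subseteq W^*$ with $\ell\in M_\R$, the whole arc lies in $M_\R$.

Put $\mu=\mu_{\max}(W)$ and $\tilde\mu=\mu_{\max}(W_2)$. Let $S^2(\Q^2)\otimes M$ be the first nonzero HN step of $W_2^*$, which has slope $-\tilde\mu$, and put
\[
\tau=\dim(M_\R\cap T(\ell)),\qquad\nu=\dim(M_\R\cap N(\ell)).
\]
Complete $s$ to a basis $s,s'$ of $\R^2$. An element of $S^2(\R^2)\otimes M_\R$ is a triple $(\vp_1,\vp_2,\vp_3)\in M_\R^3$, whose value at $Q\circ f$ is
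\[
\vp_1Q(v)+\vp_2B(v,v')+\vp_3Q(v'),\qquad v=f(s),\quad v'=f(s').
\]
The space $V_2(\ell_s)$ is defined by $v\in V(\ell)$, with $v'$ arbitrary. So the triple lies in $T(\ell_s)$ if and only if $\vp_1\in T(\ell)$, $\vp_2\in N(\ell)$ and $\vp_3=0$. It lies in $N(\ell_s)$ if and only if $\vp_1\in N(\ell)$ and $\vp_2=\vp_3=0$. By \eqref{eq:deg},
\begin{equation}\label{eq:two}
\tilde\mu=\frac{\tau+2\nu}{3\dim M},\qquad \mu\ge\frac{\tau+\nu}{\dim M}.
\end{equation}

For every $V''\subseteq V$, the space $\Hom(\Q^2,V'')$ has the same degree as $V''$ and twice its dimension. Hence the HN steps of $V_2$ come from those of $V$, with halved slopes. Proposition~\ref{prop:key}\,(1) for $\ell_s$ thus gives an HN step $V''$ of $V$ such that $B(V'',V'')$ spans $W$ and $\mu_{\max}(V'')=\tilde\mu$. By \eqref{eq:slope} we get $\mu\le2\tilde\mu$, and then \eqref{eq:two} yields $\tau\le\nu$.

Since $\ell$ is extreme, $N(\ell)=\R\ell$ by Lemma~\ref{lem:TN}\,(2). As $\tilde\mu>0$, we must have $\tau=\nu=1$. But $\nu=1$ means $\ell\in M_\R$. Then $\ell'(u)\in M_\R$, and $\tau\ge2$ by Lemma~\ref{lem:TN}\,(3). This is a contradiction.
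\end{proof}

Let $\ell_1,\dots,\ell_p$ generate the distinct extreme rays of $C^*$. As $C^*$ is semialgebraic, we may choose them with algebraic coordinates.

\begin{lemma}\label{lem:conic}
After renumbering, $\ell_1,\dots,\ell_n$ are linearly independent and there exists $q\in C_2$ such that the binary form $\ell_iq$ has rank one for $i\le n$ and is positive definite for $i>n$.
\end{lemma}
\begin{proof}
Start with $q\in C_2^\circ$, and suppose the assertion holds with some $m<n$ in place of $n$. Extend $\ell_1,\dots,\ell_m$ to a basis of $W_\R^*$, and let $e_1,\dots,e_n$ be the dual basis. Choose $z=\pm e_n$ so that $I=\{j\mid\ell_j(z)>0\}$ is nonempty.

Add to $q$ small generic multiples of $(\ell_iq)e_i$ for $i\le m$ and of $x_1^2e_i$ for $i>m$. This preserves the hypothesis and makes the definite forms $q_j=\ell_jq/\ell_j(z)$, $j\in I$, pairwise distinct. Let $q_j^*$ be their dual forms. For a linear form $h\ne0$, the form $q_j-th^2$ is definite when $t<t_j=1/q_j^*(h)$ and has rank one when $t=t_j$. Choose $h$ so that the $t_j$ are distinct, and let $t_j$ be the smallest. Then $q-t_jh^2z$ satisfies the assertion for $\ell_1,\dots,\ell_m,\ell_j$. These are independent because $\ell_j(z)\ne0$.
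\end{proof}

\begin{prop}\label{prop:field}
The cone $C$ is a number field cone.
\end{prop}
\begin{proof}
Take $q$ as in Lemma~\ref{lem:conic}, and let $e_1,\dots,e_n$ be the basis dual to $\ell_1,\dots,\ell_n$. Write $q=\sum h_i^2e_i$ with linear forms $h_i$, and let $s_i$ span $\ker h_i$. The $h_i$ can be perturbed independently. We may therefore assume that $\ell_s$ is typical, that the conclusion of \eqref{par:GL2} holds, and that $s_i$ is proportional to $(1,\theta_i)$ with $\theta_1,\dots,\theta_n$ distinct.

We first show that $\mu_{\max}(W_2)\le1$. Near $q$, the cone $C_2$ coincides with a product of $n$ cones of positive semidefinite binary forms. Since $\ell_s(q)=0$, Lemma~\ref{lem:TN} gives
\[
N(\ell_s)\subseteq\bigoplus_i\R s_i^2\otimes\ell_i,\qquad
T(\ell_s)\subseteq\bigoplus_i(s_i\cdot\R^2)\otimes\ell_i .
\]
Let $M\subseteq W^*$, and pass to the graded spaces for the flag $\R\ell_1\subset\R\ell_1+\R\ell_2\subset\cdots$. The space $S^2(\R^2)\otimes M_\R$ has exactly $\dim M$ nonzero graded pieces. In each of them, its intersection with $N(\ell_s)$ contributes at most one dimension, and its intersection with $T(\ell_s)$ at most two. So $S^2(\Q^2)\otimes M$ has slope $\ge-1$, as required.

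By Proposition~\ref{prop:key}\,(1) there is $V''\subseteq V$ such that $B(V'',V'')$ spans $W$ and $\Hom(\Q^2,V'')$ has slope $\le1/2$. By \eqref{eq:deg}, the space
\[
\{(v,v')\in V''_\R\times V''_\R\mid v+\theta_iv'\in V(\ell_i)\text{ for }1\le i\le n\}
\]
then has dimension $\ge\dim V''$. The projection to $v'$ is injective on it, because $\bigcap_{i\le n}V(\ell_i)=0$ by \eqref{par:rad}. Hence the space is a graph $v=-Sv'$, for an endomorphism $S$ of $V''_\R$ such that
\[
(S-\theta_i)V''_\R\subseteq V(\ell_i)\qquad(1\le i\le n).
\]
Let $f_i$ be the polynomials of degree $<n$ with $f_i(\theta_j)=\delta_{ij}$. Then $\sum f_i(S)=1$, and $f_i(S)$ maps $V''_\R$ into $Z_i=\bigcap_{j\le n,\,j\ne i}V''(\ell_j)$. We have $B(Z_i,Z_j)=0$ for $i\ne j$, and $Q(Z_i)\subseteq\R_{\ge0}e_i$. Therefore
\[
V''_\R=Z_1\perp\cdots\perp Z_n .
\]
Each $Z_i$ is nonzero, as $B(V'',V'')$ spans $W$. So $e_i\in C$, and $C$ is the cone generated by $e_1,\dots,e_n$.

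Choose a rational $\ell_0$ in the interior of $C^*$. For $\vp\in W^*$ define $A_\vp\in\End(V'')$ by $\vp B(v,w)=\ell_0B(A_\vp v,w)$. After extending scalars, $A_{\ell_i}$ is a positive multiple of the projection onto $Z_i$. So $\vp\mapsto A_\vp$ identifies $W^*$ with a subspace $F\subseteq\End(V'')$ such that $F_\R$ is the algebra spanned by these $n$ projections. Thus $F$ is a $\Q$-algebra with $F_\R\cong\R^n$, that is, a product of totally real fields. The cone $C^*$ corresponds to $F_\R^+$. Dualizing with the trace form of $F$ identifies $(W,C)$ with $(F,F_\R^+)$.
\end{proof}

\section{Cones with universal lattices}\label{sec5}

In this section $L$ is a weakly universal $C$-lattice. We assume $n\ge2$, since Theorem~\ref{thmB} is trivial for $n=1$. Let $H\subseteq\partial C$ be a connected Nash hypersurface, and let $U\subseteq W$ be the space of rational vectors tangent to $H$ at every point.

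\newpara\label{par:setup} A supporting functional of $C$ at $x\in H$ vanishes on the tangent space of $H$, so it is unique up to a scalar. Denote it by $\ell_x$, normalized to be $1$ at a fixed rational point of $C^\circ$. Lemma~\ref{lem:TN}\,(2) gives $N(\ell_x)=\R\ell_x$. The annihilator $M\subseteq W^*$ of $U$ is the smallest subspace whose real span contains all $\ell_x$. By analyticity, it does not change when $H$ is replaced by a nonempty open subset.

Shrinking $H$, we may assume that $x\mapsto\ell_x$ has constant rank and that the positive multiples of the $\ell_x$ form a connected Nash manifold $Y$. The fibres of $x\mapsto\ell_x$ have dimension $n-\dim Y$ and lie in the corresponding faces of $C$. By Lemma~\ref{lem:TN}\,(1) and (3),
\begin{equation}\label{eq:tangent}
T(\ell)\text{ is the tangent space of }Y\text{ at }\ell .
\end{equation}
Shrinking further, we may assume that the filtrations of \eqref{par:filt} vary analytically on $Y$. Call $\ell\in Y$ \emph{general} if it is typical, gives all subspaces of $V$ and $W$ their generic degree, and lies in the real span of no proper subspace of $M$. Almost every $\ell$ is general, and all general $\ell$ have the same HN steps.

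Let $\mu$ and $V'$ be as in Proposition~\ref{prop:key}. Let $V^-$ be the HN step preceding $V'$, and put $E=V'/V^-$. Let $E(\ell)$ be the image of $V'(\ell)$ in $E_\R$. We may assume that both have constant dimension on $Y$. Inside the first nonzero HN step of $W^*$, choose a minimal nonzero subspace $M'$ of slope $-\mu$. For general $\ell$, Lemma~\ref{lem:pure} shows that $E$ is pure of slope $\mu/2$ and that $M'$ is pure of slope $-\mu$.

For large $t$, the spaces $M'$, $V^-$ and $V'$ are spanned by lattice vectors $\vp$, $v$ and $v'$ for which $\|\vp\|_t|v|_t|v'|_t$ is exponentially small. The integers $2\vp B(v,v')$ then vanish. So each $\vp\in M'$ induces a symmetric bilinear form on $E$, again denoted by $\vp$. The morphism $M'\to S^2E^*$ is injective by Proposition~\ref{prop:key}\,(1) and strict by Lemma~\ref{lem:pure}. We regard it as an inclusion.

For $\xi\in\End(E)$ put $(\xi\cdot\vp)(v,w)=\vp(\xi v,w)+\vp(v,\xi w)$, and consider the Lie algebra
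\[
\fg=\{\xi\in\End(E)\mid\xi\cdot M'\subseteq M'\}.
\]

\begin{lemma}\label{lem:lie}
Let $\ell$ be general.
\begin{enumerate}
\item The space $\fg$ is pure of slope $0$, and $\fg_\R$ contains a projection $P$ with kernel $E(\ell)$.
\item The action of $\fg$ on $M'$, and hence that of $\fg_\R$ on $M'_\R$, is completely reducible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The algebra $\fg$ is the kernel of a morphism
\[
f:\End(E)\longrightarrow\Hom(M',S^2E^*/M')
\]
between pure spaces of slope $0$. Let $P_0$ be any projection with kernel $E(\ell)$. If $\vp$ has weight $\le-j$, then $P_0\cdot\vp-j\vp$ has weight $\le-j-1$. Hence $f(P_0)$ has weight $\le-1$. By strictness, $f(P_0)=f(\eta)$ for some $\eta$ of weight $\le-1$. This means that $\eta E_\R\subseteq E(\ell)\subseteq\ker\eta$. So $P=P_0-\eta\in\fg_\R$ is a projection with kernel $E(\ell)$.

(2) Let $\mathcal A\subseteq\End(M')$ be the unital algebra generated by the action of $\fg$. It is the image of a finite sum of tensor powers of $\fg$ under a morphism, so it is pure of slope $0$. Its radical $\mathcal N$ is the kernel of the morphism $\mathcal A\to\mathcal A^*$ given by the trace form, so it too is pure of slope $0$. Therefore $\mathcal NM'$ is pure of slope $-\mu$. It is a proper subspace of $M'$, hence zero by minimality. Thus $\mathcal A$ is semisimple.
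\end{proof}

\newpara\label{par:blocks} The set of $\ell\in Y$ for which a projection as in Lemma~\ref{lem:lie}\,(1) exists is semialgebraic and has full measure. After shrinking $Y$, we can therefore choose $P$ as a Nash function of $\ell$.

Now fix a general $\ell$, and put $E_0=\ker P$ and $E_1=\operatorname{im}P$. Under the action of $P$ we have decompositions
\[
\fg_\R=\fg_{-1}\oplus\fg_0\oplus\fg_1,\qquad M'_\R=M_0\oplus M_1\oplus M_2 .
\]
Here $\fg_{-1}\subseteq\Hom(E_1,E_0)$ and $\fg_1\subseteq\Hom(E_0,E_1)$. The forms in $M_0$, $M_1$ and $M_2$ are supported on the blocks $E_0\times E_0$, $E_0\times E_1$ (with its transpose) and $E_1\times E_1$ respectively. Since $\deg\fg=0$, we have $\dim\fg_{-1}=\dim\fg_1$. By strictness,
\[
M_2=M'_\R\cap\R\ell,\qquad M_1\oplus M_2=M'_\R\cap T(\ell).
\]

Let $\vp\in M_1$. By \eqref{eq:tangent} we can differentiate along $Y$ in the direction $\vp$, and we indicate this by a dot. Since $\dot P\in\fg_\R$, the operator $\xi_\vp=-P\dot P(1-P)$ lies in $\fg_1$. It depends linearly on $\vp$. Extend $v\in V'(\ell)$ to a smooth section of the family $V'(\cdot)$, and use the same letter for its image in $E_\R$. Differentiating the relations $Pv=0$ and $\ell B(v,w)=0$, we get
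\begin{equation}\label{eq:diff}
P\dot v=\xi_\vp v,\qquad \vp B(v,w)=-\ell B(\dot v,w)\quad\text{for all }w\in V'_\R .
\end{equation}

Finally, let $S\subseteq M'_\R$ be the span of the forms in $M'_\R$ which are positive semidefinite on $E_\R$. It is stable under $\exp\fg_\R$, hence under $\fg_\R$. By Lemma~\ref{lem:lie}\,(2) it has a $\fg_\R$-stable complement $S'$.

\begin{lemma}\label{lem:M}
We have $M'=M$. Moreover, no nonzero vector of $E_\R$ lies in the radical of all forms in $M$.
\end{lemma}
\begin{proof}
Suppose that $\ell\notin M'_\R$, so that $M_2=0$. A semidefinite form vanishing on $E_1$ has $E_1$ in its radical. Hence $S\subseteq M_0$, and $M_1=P\cdot M'_\R\subseteq S'$. As $\deg M'<0$, there is a nonzero $\vp\in M_1$. The form $\psi=\xi_\vp\cdot\vp$ lies in $M_0\cap S'$. For $v\in V'(\ell)$, \eqref{eq:diff} gives
\[
\psi(v,v)=2\vp(v,\xi_\vp v)=2\vp B(v,\dot v)=-2\ell Q(\dot v)\le0 .
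\]
So $\psi\in S\cap S'=0$. Then $\dot v\in V(\ell)$ for all $v$, and \eqref{eq:diff} shows that $\vp B(V'(\ell),V'_\R)=0$. By Proposition~\ref{prop:key}\,(2) we get $\vp\in\R\ell$, a contradiction.

Thus $\ell\in M'_\R$, and $M\subseteq M'$ because $\ell$ is general. By \eqref{eq:tangent} we have $T(\ell)\subseteq M_\R$, so $\deg M=\deg M'<0$. Since no subspace of $W^*$ has slope less than $-\mu$, it follows that $M=M'$.

The common radical of $M$ is defined over $\Q$ and lies in $E_0$, the radical of $\ell$. If it were nonzero, it would have slope $0<\mu/2$, contrary to the semistability of $E$.
\end{proof}

\begin{prop}\label{prop:jordan}
There are a semisimple special Jordan algebra $J\subseteq\End(E)$ and a surjective linear map $\Theta:W\to J$ with kernel $U$, such that $\det\Theta$ vanishes on $H$.

If $U=0$, then $J$ can be taken definite, with
\[
C\cap\ker\ell\ \subseteq\ \Theta^{-1}(J^+)\ \subseteq\ C\qquad\text{for all general }\ell .
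\]
\end{prop}
\begin{proof}
Choose $b\in M$ whose component $b_S$ in $S$ is interior to the cone of positive semidefinite elements of $S$. This is possible because the condition is open. The radical of $b_S$ is then the common radical of $S$. Since $Y\subseteq S$, we have $M_1\oplus M_2=T(\ell)\subseteq S$. Hence $P\cdot S'\subseteq S\cap S'=0$, that is, $S'\subseteq M_0$.

\medskip
\noindent{\bf Step 1.} \emph{We can choose $P$ self-adjoint for $b$.}

Write $b=b_0+b_1+b_2$ with $b_j\in M_j$, and consider the map
\begin{equation}\label{eq:eta}
\fg_{-1}\longrightarrow M_1,\qquad\eta\longmapsto\eta\cdot b_0 .
\end{equation}
Let $\eta$ be in its kernel and let $v\in E_1$. We have $\eta\cdot S'\subseteq S'\cap M_1=0$, so $\eta v$ lies in the radical of every form in $S'$. Then $b_S(\eta v,\eta v)=b_0(\eta v,\eta v)=0$, so $\eta v$ also lies in the radical of every form in $S$. By Lemma~\ref{lem:M}, $\eta v=0$. Thus \eqref{eq:eta} is injective.

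On the other hand, $\ell$ is now a form on $E_\R$, and \eqref{eq:diff} reads $\vp(v,w)=-\ell(\xi_\vp v,w)$ for $v\in E_0$. So $\vp\mapsto\xi_\vp$ is injective on $M_1$, and $\dim M_1\le\dim\fg_1=\dim\fg_{-1}$. Hence \eqref{eq:eta} is bijective. Choose $\eta$ with $\eta\cdot b_0=-b_1$. Then $P+\eta\in\fg_\R$ is a projection with kernel $E_0$, and its image $(1+\eta)E_1$ is orthogonal to $E_0$ for $b$. We replace $P$ by $P+\eta$.

The form $b(P\cdot,\cdot)$ now lies in $M_2=\R\ell$. It is nonzero, because $S'$ vanishes on $E_1$ and $b_S$ dominates a positive multiple of $\ell$.

\medskip
\noindent{\bf Step 2.} \emph{Construction of $J$.}

Let $J$ be the space of $A\in\fg$ with $b(Av,w)=b(v,Aw)$ for all $v,w$. It contains $1$. Consider the map
\[
J\longrightarrow M,\qquad A\longmapsto b_A=b(A\cdot,\cdot)=\tfrac12A\cdot b .
\]
By Step 1, the real span of its image contains $\ell$. As $\ell$ is general, the map is surjective. So the radical of $b$ lies in the common radical of $M$, which is zero. Thus $b$ is nondegenerate and $J\cong M$. For $A\in J$ we have $2b(A^2\cdot,\cdot)=A\cdot b_A\in M$, whence $A^2\in J$.

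\medskip
\noindent{\bf Step 3.} \emph{The algebra $J$ is semisimple.}

Since $\fg\cdot b\subseteq M=J\cdot b$, every element of $\fg$ is the sum of an element of $J$ and a skew-adjoint operator. On $J\cong M$, the former act by $A'\mapsto AA'+A'A$ and the latter by commutators. Both preserve the radical $\mathcal R$ of the trace form. By Lemma~\ref{lem:lie}\,(2), $J=\mathcal R\oplus\mathcal R'$ is a sum of Jordan ideals. The component $e$ of $1$ in $\mathcal R$ is an idempotent and is the identity element of $\mathcal R$. Its trace is zero, so $e=0$ and $\mathcal R=0$.

\medskip
\noindent{\bf Step 4.} \emph{Conclusion.}

Define $\Theta$ by $\tr(A\Theta(w))=b_A(w)$ for $A\in J$, where $b_A\in M$ is viewed as a functional on $W$. It is surjective with kernel $U$. The objects $b$, $J$ and $\Theta$ do not depend on the general point $\ell$.

Let $x\in H$ be such that $\ell=\ell_x$ is general, and put $X=\Theta(x)$. By Lemma~\ref{lem:TN}\,(1), $x$ is annihilated by $T(\ell)=P\cdot M_\R$. So $\tr(A(PX+XP))=0$ for all $A\in J_\R$. By Step 3, $PX+XP=0$. This forces $PX=0$, and so $\det X=0$. By analyticity $\det\Theta$ vanishes on all of $H$.

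If $U=0$, then $M=W^*$, and we can take $b$ in the interior of $C^*$. It is positive definite, so $J$ is definite. Every element of $C^*$ is of the form $b_A$ with $A\in J^+$, and duality gives $\Theta^{-1}(J^+)\subseteq C$. For $v\in V'_\R$ and $A\in J^+$ we have $\tr(A\Theta(Q(v)))=b(Av,v)\ge0$. Hence $\Theta(Q(V'_\R))\subseteq J^+$, and Proposition~\ref{prop:key}\,(3) gives the remaining inclusion.
\end{proof}

\begin{prop}\label{prop:irred}
Suppose that $\partial C$ lies in the zero set of a polynomial $f$ which is irreducible over $\Q$ or over $\R$. Then $C$ is arithmetic.
\end{prop}
\begin{proof}
We use repeatedly that two coprime polynomials cannot both vanish on a hypersurface. As $\partial C$ is semialgebraic of dimension $n-1$, some nonzero rational polynomial vanishes on it, and $f$ divides one of its irreducible factors. So we may assume that $f$ is irreducible over $\Q$.

Choose any $H$ as above. For $u\in U$ the derivative $\partial_uf$ vanishes on $H$. It is thus divisible by $f$, hence zero. If $x\in C^\circ$ and $f(x)\ne0$, then $x+\R u$ does not meet $\partial C$, and so lies in $C$. Therefore $U=0$.

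By Proposition~\ref{prop:jordan} we may assume that $W=J$ and $J^+\subseteq C$. Moreover $f$ divides $\det$, so $\partial C$ contains no invertible element. If $C\ne J^+$, there is an invertible $X\in C^\circ$ with $X_-\ne0$. The path $tX_+-X_-$, $0<t\le1$, consists of invertible elements, so it stays in $C$. Hence both $X_-$ and $-X_-$ lie in $C$, a contradiction.
\end{proof}

\section{Examples and the local-global principle}\label{sec6}

Our first application shows that for totally irrational lattices in the orthant, $k=1$ already detects number fields.

\begin{coro}\label{cor:orthant}
Let $n\ge3$, let $C=\R_{\ge0}^n$, and let $\Lambda\subseteq\R^n$ be a lattice with no nonzero point on a coordinate hyperplane. Put $W=\Q\Lambda$. Then a weakly universal $C$-lattice exists if and only if $(W,C)\cong(F,F_\R^+)$ for a totally real field $F$ of degree $n$.
\end{coro}
\begin{proof}
Only the necessity remains to be proved. Each facet of $C$ has $U=0$. By Proposition~\ref{prop:jordan}, the $i$-th facet lies in an arithmetic cone $D_i\subseteq C$, whose determinant is divisible by the functional $\ell_i$ defining the facet. We may scale $\ell_i$ to be algebraic. The determinant is then divisible by all Galois conjugates of $\ell_i$, and these span the dual space because $U=0$. By \eqref{par:jordan}, $D_i$ is a simplicial cone whose bounding hyperplanes form one Galois orbit. So $D_i$ is the cone of a field of degree $n$, and the lines spanned by its edges also form one Galois orbit.

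The $i$-th facet of $C$ is a facet of $D_i$. As $n\ge3$, the cones $D_1$ and $D_2$ share an edge, so they have the same edge lines. These include all $n$ coordinate axes. Since $D_1\subseteq C$, we get $D_1=C$.
\end{proof}

\begin{coro}\label{cor:examples}
In each of the following cases there is no weakly universal $C$-lattice, for any choice of $\Lambda$:
\begin{enumerate}
\item $C$ is the $27$-dimensional cone of positive semidefinite $3\times3$ hermitian matrices over the octonions.
\item $C$ is the cone of nonnegative binary forms of degree $2d\ge4$.
\end{enumerate}
\end{coro}
\begin{proof}
In both cases the boundary lies in an irreducible hypersurface, so it suffices to show that $C$ is not arithmetic. A symmetric cone determines its Euclidean Jordan algebra up to isomorphism \cite[Chap.~III]{FK94}, and the algebra in (1) is not special \cite{Alb34}. In (2), the boundary lies in the zero set of the discriminant, which is irreducible of degree $4d-2$. This exceeds the dimension $2d+1$, which is impossible for an arithmetic cone by \eqref{par:jordan}.
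\end{proof}

Every nonnegative binary form is a sum of two real squares. By contrast, part (2) and Lemma~\ref{lem:voronoi} show that for each $d\ge2$ there are $\delta>0$ and infinitely many positive definite integral binary forms $f$ of degree $2d$ such that no multiple $af$ with $1\le a\le|f|^\delta$ is a sum of squares of integral forms.

We end with the local-global principle.

\begin{thm}\label{thm:hasse}
Let $Q=(Q_1,\dots,Q_n)$ be a system of linearly independent integral quadratic forms in $r$ variables, some real linear combination of which is positive definite. Let $C$ be the convex hull of $Q(\R^r)$, and let $m\ge r+3$. Suppose that, for all but finitely many $x\in\Z^n$, the system
\[
Q(v_1)+\cdots+Q(v_m)=x
\]
is solvable over $\Z$ whenever it is solvable over $\R$ and over every $\Z_p$.

Then $C$ satisfies the conclusion of Theorem~$\ref{thmB}\,(2)$. If $\partial C$ lies in an irreducible hypersurface, then $C$ is arithmetic.
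\end{thm}
\begin{proof}
The hypotheses on $Q$ imply that $C$ is closed, has nonempty interior and contains no line. Let $\pi$ be the linear map on symmetric $r\times r$ matrices with $\pi(vv^{\mathsf T})=Q(v)$. The image of the integral symmetric matrices contains $a\Z^n$ for some $a\ge1$. Let $x\in a\Z^n\cap C$, and write $x=\pi(X)$ with $X$ integral.

Since $m\ge r+3$, the sum of $m$ squares represents every classic $\Z_p$-lattice of rank at most $r$. For odd $p$ this is contained in \cite{HHX22}, and for $p=2$ in the classification of classic $k$-universal lattices in \cite{HH22a}. Thus $X=\sum_{j\le m}v_jv_j^{\mathsf T}$ with $v_j\in\Z_p^r$, and the system is solvable over $\Z_p$. It is solvable over $\R$ because $x$ is also the image of a real positive semidefinite matrix.

So the orthogonal sum of $m$ copies of $Q$ represents all but finitely many points of $a\Z^n\cap C$. It is therefore weakly universal, and Theorem~\ref{thmB} applies.
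\end{proof}

\end{document}
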